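\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,hyperref}

\renewcommand\d{\partial}
\renewcommand\a{\alpha}
\renewcommand\b{\beta}
\renewcommand\t{\tau}
\renewcommand\l{\lambda}
\renewcommand\L{\Lambda}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\def\C{\mathbb C}
\def\g{\gamma}
\def\e{\varepsilon}
\def\op{{\rm op}}
\def\Id{{\rm Id}}
\def\tr{\operatorname{tr}}
\def\spec{\operatorname{sp}}
\def\bS{{\bf S}}
\def\cK{{\mathcal K}}
\def\cC{{\mathcal C}}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal time scales for pseudo-differential flows]{Optimal time scales for approximations of pseudo-differential flows}
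\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an $n\times n$ classical symbol of order zero. Texier showed that the quantization of $\exp(tM)$ approximates the flow of the semiclassical operator $\op_\e(M)$ in time $O(|\ln\e|)$. We prove that the approximation holds for $t\ll\e^{-1/\max(n,2)}$, to all orders and with no assumption on the eigenvalues of $M$, and that this time scale is optimal for every $n$. For time-dependent symbols whose flow is bounded by $K(1+t)^me^{\g t}$, the optimal time scale is $\e^{-1/(m+2)}$. The small parameter is then $\e K^{1+\delta}$, where $\delta>0$ is arbitrary but cannot be zero. As an application, we bound the flow of $\op_\e(M)$ for all times by $C(1+t)^{n-1}\exp((\g+C\e^{1/n})t)$, where $\g$ is the spectral abscissa of the symbol, and we give a lower bound at the rate $\g$ on the optimal time scale.
\end{abstract}

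\maketitle

\section{Introduction}

Let $S^0$ be the class of symbols $M:\R^d\times\R^d\to\C^{n\times n}$ such that
$$|\d_x^\a\d_\xi^\b M(x,\xi)|\le C_{\a\b}\langle\xi\rangle^{-|\b|},\qquad\langle\xi\rangle=(1+|\xi|^2)^{1/2}.$$
For $0<\e\le1$, the operator
$$(\op_\e(M)u)(x)=(2\pi)^{-d}\int_{\R^d}e^{ix\cdot\xi}M(x,\e\xi)\hat u(\xi)\,d\xi$$
is bounded on $L^2$. We ask for how long its flow is described by the flow of its symbol:
\be\label{approx}
\exp(t\op_\e(M))\simeq\op_\e(\exp(tM)).
\ee
Texier \cite[Lemma 2.1 and Theorem 2.2]{T} constructed correctors to all orders and justified \eqref{approx} for $t\le T|\ln\e|$, also for symbols that depend on time. His lemma underlies the instability results of \cite{LT,LNT}.

\medskip

We find here the optimal time of validity. Let $\g=\sup_{x,\xi}\Re\spec M(x,\xi)$, and let $G(t)$ be the supremum of $e^{-\g t'}|e^{t'M(x,\xi)}|$ over $0\le t'\le t$ and $(x,\xi)$. Theorem \ref{th:aut} gives, with $\nu=\max(n,2)$,
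$$\big\|e^{t\op_\e(M)}-\op_\e(e^{tM})\big\|_{L^2\to L^2}\le C\,\e(1+t)^\nu\,G(t)e^{\g t},\qquad0\le t\le\e^{-1/\nu},$$
and each corrector gains a further factor $\e(1+t)^\nu$. Eigenvalues may cross and Jordan blocks may vary in any way. We also prove the following.

\smallskip

$\bullet$\, For a time-dependent symbol whose flow from $\t$ to $t$ is bounded by $K(1+t-\t)^me^{\g(t-\t)}$, the same holds with $\nu=m+2$ and with $\e K^{1+\delta}$ in place of $\e$ (Theorem \ref{th:nonaut}). No regularity in time is needed. In the setting of \cite{T}, where $\g=|M|_{L^\infty}$, this gives the range $t\ll\e^{-1/2}$.

\smallskip

$\bullet$\, The semigroup bounds of \cite[Theorem 3.1]{T} hold in logarithmic time and up to powers of $|\ln\e|$. In Section \ref{sec:semigroup} we remove the logarithmic losses, and extend the upper bound to all times and the lower bound to times $c\e^{-1/\nu}$.

\smallskip

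$\bullet$\, In Section \ref{sec:opt} we show that the exponents $\max(n,2)$ and $m+2$ are optimal, and that the factor $K^\delta$ cannot be removed.

\medskip

Three remarks place the proofs and the results in context.

\smallskip

$\bullet$\, {\it Counting powers of $t$ in \cite{T} is not enough.} If one factors out $e^{\g t}$ and estimates derivatives of $e^{tM}$ by Duhamel's formula, each derivative costs $t^n$, and one reaches $t\ll\e^{-1/(2n)}$. We show that each derivative costs only $t$ (Corollary \ref{cor:bernstein}). The proof combines analytic smoothing, as used by Moser and Zehnder \cite{Ze}, with the subharmonicity of the growth of complexified cocycles, as used by Herman and Avila \cite{He,Av}. This leads to $t\ll\e^{-1/(n+1)}$. The last power of $t$ is gained by means of the characteristic polynomial.

\smallskip

$\bullet$\, {\it The closest results outside \cite{T} concern weakly hyperbolic systems.} The exponent $1/n$ corresponds to the Gevrey index $n/(n-1)$ in Bronshtein's well-posedness theorem \cite{Br}. We borrow from that theory the multiplication by the cofactor matrix, and estimate \eqref{bronshtein} on the characteristic polynomial; see \cite{Br,W,KW,Me}. We reprove that estimate in the form we need. Colombini, Nishitani and Rauch \cite{CNR} evaluate Taylor polynomials of the symbol at complex points, and state their block size hypothesis as a bound for the exponentials of these polynomials. Lemma \ref{lem:complex} derives a bound of this kind from a bound at real points only. These works address well-posedness and regularity of roots, rather than the error in \eqref{approx}.

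\smallskip

$\bullet$\, {\it Two finer questions are left open.} We do not know whether the lower semigroup bound persists beyond $\e^{-1/\nu}$. Also, when both theorems apply they give the exponent $\min(m+2,\max(n,2))$, and we do not claim that this is optimal for every pair $(m,n)$.

\section{The approximation theorems}\label{sec:main}

Let $(M(t))_{t\in I}$ be a bounded family in $S^0$, measurable in $t$, where $I$ is an interval. Differential equations are understood in integrated form, and integrals of operators in the strong sense. For $\t\le t$ in $I$, define the flows $U$ and $S$ by
$$\d_tU(\t;t)=\op_\e(M(t))U(\t;t),\qquad\d_tS(\t;t)=M(t)S(\t;t),$$
with $U(\t;\t)=\Id$ and $S(\t;\t)=\Id$. The correctors of \cite{T} are $S_0=S$ and
\be\label{def:Sq}
\d_tS_q=\sum_{q_1+q_2=q}M\sharp_{q_1}S_{q_2},\qquad S_q(\t;\t)=0,\qquad q\ge1,
\ee
where $a\sharp_qb=\sum_{|\a|=q}\frac{(-i)^q}{\a!}\d_\xi^\a a\,\d_x^\a b$. We let
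$$\Sigma_N=\sum_{0\le q<N}\e^qS_q,\qquad\mbox{so that }\Sigma_0=0,\quad\Sigma_1=S.$$
We write $\|u\|_{\e,s}=|\langle\e D_x\rangle^su|_{L^2}$. The corresponding operator norms are $\|\cdot\|_{s\to s'}$, and $\|\cdot\|=\|\cdot\|_{0\to0}$. Matrices carry the Euclidean operator norm. Throughout,
$$\L=1+t-\t,$$
and we take $\t=0$ when $M$ does not depend on time.

\begin{theo}\label{th:aut}
Let $M\in S^0$ be independent of time, let $\nu=\max(n,2)$, and let
\be\label{def:G}
\g=\sup_{x,\xi}\Re\spec M(x,\xi),\qquad G(t)=\sup_{0\le t'\le t}e^{-\g t'}|e^{t'M}|_{L^\infty}.
\ee
For all $N\in\N$ and $s\in\R$ there is $C$ such that, for all $0<\e\le1$ and all $t\ge0$,
\be\label{main:aut}
\big\|e^{t\op_\e(M)}-\op_\e(\Sigma_N(t))\big\|_{s\to s+N}\le C(\e\L^\nu)^NG(t)\,e^{(\g+C\e^{1/\nu})t}.
\ee
Moreover, for every $u\in H^s$,
\be\label{main:datum}
\begin{aligned}
\big\|e^{t\op_\e(M)}u&-\op_\e(e^{tM})u\big\|_{\e,s+1}\\
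&\le C\e\L^\nu e^{C\e^{1/\nu}t}\sup_{0\le t'\le t}e^{\g(t-t')}\|\op_\e(e^{t'M})u\|_{\e,s}.
\end{aligned}
\ee
The constant $C$ depends only on $N,s,n,d$ and on seminorms of $M$.
\end{theo}

By Schur triangularization, the function $G$ in \eqref{def:G} satisfies
\be\label{schur}
1\le G(t)\le C(n,|M|_{L^\infty})(1+t)^{n-1}.
\ee
Estimate \eqref{main:datum} measures the error against the approximate solution issued from the same datum, which may be much smaller than $G(t)e^{\g t}\|u\|_{\e,s}$.

For time-dependent symbols, let $\g\in\R$, $m\ge0$, $K\ge1$ and a nondecreasing function $G$ on $[0,\infty)$ be such that
\be\label{hyp}
|S(\t;t)|_{L^\infty}\le G(t-\t)e^{\g(t-\t)}\quad(\t\le t),\qquad1\le G(t)\le K(1+t)^m.
\ee

\begin{theo}\label{th:nonaut}
Assume \eqref{hyp}, and let $0<\delta\le1$, $N\in\N$, $s\in\R$. If $h:=\e K^{1+\delta}\le1$, then for all $\t\le t$ in $I$,
\be\label{main:nonaut}
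\begin{aligned}
\big\|U(\t;t)&-\op_\e(\Sigma_N(\t;t))\big\|_{s\to s+N}\\
&\le C(h\L^{m+2})^NG(t-\t)\,e^{(\g+Ch^{1/(m+2)})(t-\t)}.
\end{aligned}
\ee
The constant $C$ depends only on $\delta,m,N,s,n,d$ and on seminorms of $M-\g$. In particular it does not depend on $K$, $G$ or $I$.
\end{theo}

Condition \eqref{hyp} excludes no family. It always holds with $\g=|M|_{L^\infty}$, $m=0$ and $G=K=1$. If $I$ is bounded, it holds for any $\g$, with $m=0$ and $G=K$ the supremum of $e^{-\g(t-\t)}|S(\t;t)|$.

For fixed $K$, for $t-\t\le T|\ln\e|$ and for $N$ large, the right-hand sides of \eqref{main:aut} and \eqref{main:nonaut} are $O(\e)$. This is the regime of \cite{T}. Source terms are handled by Duhamel's formula, since the estimates are uniform in $\t$.

\medskip

Replacing $M$ by $M-\g$ multiplies $U$ and all the $S_q$ by $e^{-\g(t-\t)}$. {\it In the rest of this section we therefore assume $\g=0$.} Given $w>0$ and $L\ge1$, we write $a\in w\bS^k_L$ if
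\be\label{class}
|\d_x^\a\d_\xi^\b a|\le C_{\a\b}\,w\,L^{|\a|+|\b|}\langle\xi\rangle^{k-|\b|},
\ee
with constants independent of the parameters ($\t$, $t$, $K$, \dots) on which $a$, $w$ and $L$ depend.

\subsection{Bounds for the symbolic flow}

We denote by $S_A$ the flow of a time-dependent matrix $A$. We first consider matrices that depend on one real variable.

\begin{lem}\label{lem:complex}
Let $A(t,y)$ be $2\pi$-periodic in $y\in\R$, with all $y$-derivatives bounded uniformly in $(t,y)$. Assume $|S_A(\t;t,y)|\le G(t-\t)$ for all $y$ and $\t\le t$, with $G$ as in \eqref{hyp}. Let $0<\delta\le1$ and $\ell=K^\delta$. Let $P(t,z)$ be the Taylor polynomial of $A(t,\cdot)$ at $0$, of degree $D\ge2m+1+1/\delta$. Then
\be\label{complex}
|S_P(\t;t,z)|\le16\,G(t-\t)\,e^{C\ell|z|(t-\t)},\qquad z\in\C,\quad|z|\le c/\ell,
\ee
where $c,C>0$ depend only on $m$, $D$ and the bounds for $\d_y^kA$, $k\le D+3$.
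\end{lem}

\begin{proof}
{\it First step: analytic approximation.} Let $\hat A_k(t)$ be the Fourier coefficients of $A(t,\cdot)$. For $0<r\le1$, set $A_r(t,z)=\sum_{|k|\le1/r}\hat A_k(t)e^{ikz}$. Let $C_0=1+e^2\sup_t\sum_k\langle k\rangle^{D+1}|\hat A_k(t)|$. Then $|A_r|\le C_0$ for $|\Im z|\le r$, and
\be\label{smoothing}
\begin{aligned}
|A-A_r|&\le C_0r^{D+1}&&\mbox{for }z\in\R,\\
|A_{r/2}-A_r|&\le C_0r^{D+1}&&\mbox{for }|\Im z|\le r,\\
|P-A_r|&\le C_0r^{D+1}&&\mbox{for }|z|\le r.
\end{aligned}
\ee
The first two bounds use $1\le|kr|^{D+1}$ for $|k|>1/r$. For the third, write $P=\sum_k\hat A_kT_D(ikz)$, where $T_D$ is the Taylor polynomial of the exponential. The quantity $e|kr|^{D+1}$ bounds $|e^{ikz}-T_D(ikz)|$ if $|k|\le1/r$, and it bounds $|T_D(ikz)|$ otherwise.

\smallskip

{\it Second step: perturbation.} Let $I_m=\int_0^\infty(1+\sigma)^me^{-\sigma}d\sigma$, $c=(16C_0I_m)^{-1}$ and $r_0=c/\ell$. Let $A'(t)$ and $A''(t)$ be bounded, with $|A''-A'|\le C_0r^{D+1}$ for some $r\le r_0$. We claim that for $b\le8$,
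\be\label{perturb}
|S_{A'}|\le b\,G\,e^{\omega(t-\t)}\quad\Longrightarrow\quad|S_{A''}|\le2b\,G\,e^{(\omega+r^2)(t-\t)},
\ee
where $G=G(t-\t)$ and both bounds are meant for all $\t\le t$. Indeed, let $f(t)=\sup_{\t\le t'\le t}e^{-(\omega+r^2)(t'-\t)}|S_{A''}(\t;t')|$. Duhamel's formula and the monotonicity of $G$ give
$$f(t)\le b\,G(t-\t)+\Big(8C_0r^{D+1}\int_0^\infty G(\sigma)e^{-r^2\sigma}d\sigma\Big)f(t).$$
The factor in parentheses is at most $8C_0I_mKr^{D-2m-1}$. Since $Kr^{D-2m-1}\le Kr_0^{1/\delta}\le c$, it is at most $1/2$, and \eqref{perturb} follows.

\smallskip

{\it Third step: induction on scales.} Let $r_j=2^{-j}r_0$, $L_0=C_0/r_0$ and $L_{j+1}=L_j+3r_j$. We show that
\be\label{induction}
|S_{A_{r_j}}(\t;t,z)|\le8\,G\,e^{L_jr_j(t-\t)}\qquad\mbox{for }|\Im z|\le r_j.
\ee
For $j=0$ this follows from $|A_{r_0}|\le C_0$. Assume \eqref{induction} at rank $j$. On the real axis, \eqref{smoothing} and \eqref{perturb} give the better bound $2Ge^{r_j^2(t-\t)}$. The function $z\mapsto S_{A_{r_j}}(\t;t,z)$ is entire and periodic. By the three lines theorem in the strips $0\le\pm\Im z\le r_j$,
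$$|S_{A_{r_j}}(\t;t,z)|\le4\,G\,e^{(L_j+r_j)r_{j+1}(t-\t)}$$
for $|\Im z|=r_{j+1}$, hence for $|\Im z|\le r_{j+1}$ by the maximum principle. The constant has dropped from $8$ to $4$. We now pass from $A_{r_j}$ to $A_{r_{j+1}}$ by \eqref{smoothing} and \eqref{perturb} with $r=r_j$. Since $r_j^2=2r_jr_{j+1}$, this gives \eqref{induction} at rank $j+1$.

\smallskip

{\it Conclusion.} We have $L_j\le L_0+6r_0\le C\ell$. If $r_{j+1}<|z|\le r_j$, then \eqref{induction}, \eqref{perturb} and the third bound in \eqref{smoothing} give $|S_P|\le16Ge^{(L_j+r_j)r_j(t-\t)}$. This implies \eqref{complex}. The case $z=0$ is the hypothesis.
\end{proof}

\begin{cor}\label{cor:bernstein}
Assume \eqref{hyp} with $\g=0$, and let $\ell=K^\delta$. Then
\be\label{bernstein}
S(\t;t)\in G(t-\t)\,\bS^0_{\ell\L}.
\ee
In the setting of Theorem {\rm\ref{th:aut}} with $\g=0$, we have $e^{tM}\in G(t)\bS^0_\L$, and $p(\l)=\det(\l-M)$ satisfies
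\be\label{bronshtein}
|\d_x^\a\d_\xi^\b p(\l)|\le C_{\a\b}\,\mu^{-|\a|-|\b|}\langle\xi\rangle^{-|\b|}|p(\l)|,\qquad\Re\l\ge\mu,\quad0<\mu\le1.
\ee
\end{cor}

\begin{proof}
Fix a smooth $2\pi$-periodic real function $\chi$ with $|\chi|\le1/2$ and $\chi(y)=y$ near $0$. Given $(x,\xi)$ and a unit vector $(\dot x,\dot\xi)\in\R^{2d}$, let
$$A(t,y)=M\big(t,\,x+\chi(y)\dot x,\,\xi+\chi(y)\langle\xi\rangle\dot\xi\big).$$
Along this curve the weight $\langle\cdot\rangle$ is at least $\langle\xi\rangle/2$. Hence Lemma \ref{lem:complex} applies, uniformly in $(x,\xi,\dot x,\dot\xi)$. The flows $S_A$ and $S_P$ have the same derivatives of order $k\le D$ at $0$, and $D$ is as large as we wish. Cauchy's inequality on the circle $|z|=c/(\ell\L)$ gives
$$\big|(\dot x\cdot\d_x+\langle\xi\rangle\dot\xi\cdot\d_\xi)^kS(\t;t,x,\xi)\big|\le C_kG(t-\t)(\ell\L)^k,$$
where the coefficient $\langle\xi\rangle$ is frozen. Polarization yields \eqref{bernstein}.

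In the autonomous case, $K$ and $\ell$ are bounded by \eqref{schur}, and $S_P=e^{tP(z)}$. Letting $t\to\infty$ in \eqref{complex}, we see that the eigenvalues of $P(z)$ have real part at most $C|z|$ for small $|z|$. So for $\Re\l\ge\mu$ the polynomial $f(z)=\det(\l-P(z))$, of degree at most $nD$, has no zero in a disc $|z|<c'\mu$. Writing $f(z)=f(0)\prod(1-z/z_i)$, we get $|f^{(k)}(0)|\le(nD/(c'\mu))^k|f(0)|$. For $k\le D$ the left-hand side is a directional derivative of $p(\l)$, and polarization yields \eqref{bronshtein}.
\end{proof}

\subsection{A calculus of Volterra kernels}

Let $\nu\ge2$, $\ell\ge1$ and $\kappa\ge\ell^2$, and restrict $\e$ by $h:=\e\kappa\le1$. All constants below are independent of $\e,\ell,\kappa,\t,t$. We write
$$X\preceq Y\qquad\mbox{for}\qquad X\le CY\exp(Ch^{1/\nu}\L).$$
Since $\e(\ell\L)^2\le h\L^\nu\preceq1$, the factors $(1+\e L^2)^C$ in Lemma \ref{lem:calculus} are $\preceq1$ whenever $L\le\ell\L$.

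\begin{defi}\label{def:K}
Let $j\in\N$, and let $w$ be a positive nondecreasing function of $t-\t$. A family of operators $A=A_\e(\t;t)$ belongs to $\cK_j(w)$ if there are symbols
$$a_q(\t;t)\in w\,(\kappa\L^\nu)^{q-j}\,\bS^{-q}_{\ell\L},\qquad q\ge j,$$
independent of $\e$, such that for all $N\ge j$ and $s\in\R$,
\be\label{K:rem}
\Big\|A-\sum_{j\le q<N}\e^q\op_\e(a_q)\Big\|_{s\to s+N}\preceq\e^jw\,(h\L^\nu)^{N-j}.
\ee
\end{defi}

By \eqref{app:bound}, the terms of the expansion satisfy
\be\label{K:term}
\|\e^q\op_\e(a_q)\|_{s\to s+q}\preceq\e^jw\,(h\L^\nu)^{q-j}.
\ee
Hence it suffices to check \eqref{K:rem} for large $N$. It follows that
\be\label{K:incl}
\cK_{j+1}(\kappa\L^\nu w)\subset\cK_j(w).
\ee
Our basic example is the composition defect
$$\Delta(a,b)=\op_\e(a)\op_\e(b)-\op_\e(ab).$$
Suppose that one of $a,b$ is bounded in $S^0$ and that the other belongs to $w\bS^0_{\ell\L}$. Then \eqref{app:compo} shows that
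\be\label{defect}
\Delta(a,b)\in\cK_1(w\ell\L),\quad\mbox{with remainder of order $N$ of norm }\preceq w(\e\ell\L)^N,
\ee
the symbols being $a\sharp_qb$. We compose kernels by
$$(A\star B)(\t;t)=\int_\t^tA(t';t)B(\t;t')\,dt'.$$

\begin{lem}\label{lem:volterra}
{\rm(i)} If $A\in\cK_j(w)$ and $B\in\cK_{j'}(w')$, then $A\star B\in\cK_{j+j'}(\L ww')$. If $B$ is independent of time, then $AB\in\cK_{j+j'}(ww')$.

{\rm(ii)} If $E\in\cK_1(\kappa\L^{\nu-1})$, then $F=\sum_{k\ge1}E^{\star k}$ belongs to $\cK_1(\kappa\L^{\nu-1})$.

{\rm(iii)} If $U\in\cK_0(G)$, then its symbols are the correctors $S_q$. In particular,
\be\label{bd:Sq}
S_q\in G\,(\kappa\L^\nu)^q\,\bS^{-q}_{\ell\L}.
\ee
\end{lem}

\begin{proof}
(i) Let $\t\le t'\le t$. By monotonicity, the bounds for $A(t';t)$ and $B(\t;t')$ remain true with $\L,w,w'$ evaluated at $t-\t$. Fix $N\ge j+j'$. In the product $A(t';t)B(\t;t')$, expand $A$ to order $N-j'$. In each term $\e^q\op_\e(a_q)B$, expand $B$ to order $N-q$. Then expand each $\op_\e(a_q)\op_\e(b_{q'})$ to order $N-q-q'$ by \eqref{app:compo}. The coefficient of $\e^r$ has the symbol
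$$\sum_{q+q'+k=r}a_q\sharp_kb_{q'}\in ww'(\kappa\L^\nu)^{r-j-j'}\bS^{-r}_{\ell\L},$$
because $\sharp_k$ costs $(\ell\L)^{2k}\le(\kappa\L^\nu)^k$. By \eqref{K:rem}, \eqref{K:term} and \eqref{app:compo}, each remainder has $s\to s+N$ norm $\preceq\e^{j+j'}ww'(h\L^\nu)^{N-j-j'}$. These bounds are uniform in $t'$. Integrating in $t'$ gives the first assertion, and taking $t'=\t$ gives the second.

(ii) We have $\|E\|_{s\to s}\preceq h\L^{\nu-1}=h^{1/\nu}(h^{1/\nu}\L)^{\nu-1}$. Since $h\le1$, this gives $\|E\|_{s\to s}\le\omega e^{\omega(t-\t)}$ with $\omega=Ch^{1/\nu}$. Therefore
$$\|E^{\star k}\|_{s\to s}\le\frac{\omega^k(t-\t)^{k-1}}{(k-1)!}e^{\omega(t-\t)},\qquad\|F\|_{s\to s}\le\omega e^{2\omega(t-\t)},$$
and $\int_\t^t\|F(\t;t')\|_{s\to s}\,dt'\preceq1$. Now write
$$F=\sum_{1\le k\le N}E^{\star k}+E^{\star N}\star F.$$
By (i) and \eqref{K:incl}, $E^{\star k}\in\cK_k(\kappa^k\L^{k\nu-1})\subset\cK_1(\kappa\L^{\nu-1})$, and its expansion starts at order $k$. The last term has $s\to s+N$ norm $\preceq\L^{-1}(h\L^\nu)^N$. This is the bound required in \eqref{K:rem}.

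(iii) Fix $\t$ and $t$, and insert the expansion of $U$ into
$$U(\t;t)=\Id+\int_\t^t\op_\e(M(t'))U(\t;t')\,dt'.$$
Expansions in powers of $\e$ as $\e\to0$ are unique, since $\|\op_\e(a)\|\to|a|_{L^\infty}$ by \eqref{app:norm}. Equating coefficients gives the integrated form of \eqref{def:Sq}.
\end{proof}

\subsection{Proof of Theorem \ref{th:nonaut}}

Take $\nu=m+2$, $\ell=K^\delta$ and $\kappa=K\ell\ge\ell^2$. By \eqref{bernstein}, $V=\op_\e(S)$ belongs to $\cK_0(G)$. It satisfies
$$\d_tV=\op_\e(M(t))V-E,\qquad E=\Delta(M(t),S(\t;t)).$$
By \eqref{defect}, $E\in\cK_1(G\ell\L)\subset\cK_1(\kappa\L^{\nu-1})$. Duhamel's formula reads $U=V+U\star E$. Hence $U=V+V\star F$, with $F$ as in Lemma \ref{lem:volterra}(ii). By Lemma \ref{lem:volterra}(i) and \eqref{K:incl},
$$V\star F\in\cK_1(\kappa\L^\nu G)\subset\cK_0(G).$$
Thus $U\in\cK_0(G)$. By Lemma \ref{lem:volterra}(iii), and since $h\le1$, estimate \eqref{K:rem} for $U$ is \eqref{main:nonaut}. \qed

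\subsection{Proof of Theorem \ref{th:aut}}\label{sec:aut}

Take $\nu=\max(n,2)$ and $\ell=\kappa=1$. We work with the Laplace transform in time. To invert it without loss we use the argument of LeVeque and Trefethen for the Kreiss matrix theorem \cite{LVT}.

\begin{lem}\label{lem:laplace}
Let $f=Q/p^k$, where $Q$ is a polynomial in $\l$ of degree less than $nk$ with scalar coefficients in $\bS^{-q}_1$. Let $r\ge0$, and assume $f(\l)\in\mu^{-r-1}\bS^{-q}_{1/\mu}$ for $\Re\l=\mu\in(0,1]$. Then the inverse Laplace transform of $f$ belongs to $\L^r\bS^{-q}_\L$.
\end{lem}

\begin{proof}
For $t\le1$, integrate $e^{t\l}f$ over a fixed circle that surrounds all the eigenvalues. For $t\ge1$, let $\mu=1/t$ and $g=\d_x^\a\d_\xi^\b f$. This is a rational function of $\l$, of bounded degree, which vanishes at infinity and has its poles in $\Re\l\le0$. After an integration by parts, its inverse transform is
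$$-\frac1{2i\pi t}\int_{\Re\l=\mu}e^{t\l}\d_\l g\,d\l.$$
On the line of integration, $\Re g$ and $\Im g$ are real rational functions of bounded degree, so they have a bounded number of intervals of monotonicity. Thus $\int|\d_\l g|\,|d\l|\le C\sup|g|\le Ct^{r+1+|\a|+|\b|}\langle\xi\rangle^{-q-|\b|}$.
\end{proof}

{\it First step: a Volterra equation.} Let $B(\l)$ be the transposed cofactor matrix of $\l-M$, so that $B(\l)(\l-M)=p(\l)\Id$. Write
$$p(\l)=\l^n+\sum_{j<n}p_j\l^j,\qquad B(\l)=\sum_{j<n}B_j\l^j,\qquad p_j,B_j\in S^0.$$
For $0\le j<n$, let $f_j(t,x,\xi)$ be the inverse Laplace transform of $\l^j/p$. Define $V=\op_\e(e^{tM})$ and
$$W=\sum_{j<n}\Delta(f_j,B_j),\qquad E'=\sum_{j<n}\op_\e(f_j)\Delta(B_j,M),\qquad E''=\sum_{j<n}\Delta(f_j,p_j).$$
For fixed $\e$ these kernels are continuous and grow at most exponentially. Denote Laplace transforms by a tilde. For large $\Re\l$, we have
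$$\op_\e(B)\big(\l-\op_\e(M)\big)=\op_\e(p)-\sum_{j<n}\l^j\Delta(B_j,M).$$
We multiply on the left by $\op_\e(1/p)$, and use
$$\op_\e(1/p)\op_\e(B)=\tilde V+\tilde W,\qquad\op_\e(1/p)\op_\e(p)=\Id+\tilde E''.$$
With $E=E'-E''$, we obtain $\tilde V+\tilde W=(\Id-\tilde E)\tilde U$, that is,
\be\label{volterra}
U=V+W+E\star U.
\ee

\smallskip

{\it Second step: bounds for the kernels.} Let $\Re\l=\mu\in(0,1]$. Then $|p|\ge\mu^n$, and $|p|\ge(|\l|/2)^n$ if $|\l|\ge2|M|_{L^\infty}$. Hence $|\l^j/p|\le C\mu^{-n}$. By \eqref{bronshtein}, $\l^j/p\in\mu^{-n}\bS^0_{1/\mu}$, and Lemma \ref{lem:laplace} gives
\be\label{bd:fj}
f_j\in\L^{n-1}\bS^0_\L.
\ee
By \eqref{defect}, $W\in\cK_1(\L^n)$. The operators $\Delta(B_j,M)$ are independent of time and belong to $\cK_1(1)$, so $E'\in\cK_1(\L^{n-1})$ by Lemma \ref{lem:volterra}(i).

For $E''$, estimate \eqref{defect} loses too much, and we use a cancellation in the sum over $j$. The symbol of order $q\ge1$ of $E''$ is $\sum_{j<n}f_j\sharp_qp_j$. Its Laplace transform is $(1/p)\sharp_qp$. This function and its derivatives are polynomials in the ratios $(\d_x^\a\d_\xi^\b p)/p$, so that \eqref{bronshtein} gives $(1/p)\sharp_qp\in\mu^{-2q}\bS^{-q}_{1/\mu}$. By Lemma \ref{lem:laplace},
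$$\sum_{j<n}f_j\sharp_qp_j\in\L^{2q-1}\bS^{-q}_\L.$$
By \eqref{defect} and \eqref{bd:fj}, the remainder of order $N$ of $E''$ has norm $\preceq\e^N\L^{n-1+N}$. This is at most $\e^N\L^{2N-1}$ for $N\ge n$. Since $\nu\ge2$, we get $E''\in\cK_1(\L^{\nu-1})$. Altogether,
$$W\in\cK_1(\L^\nu),\qquad E\in\cK_1(\L^{\nu-1}).$$

\smallskip

{\it Conclusion.} By Lemma \ref{lem:volterra}(ii), the solution of \eqref{volterra} is
\be\label{rep}
U=V+F\star V+(W+F\star W),\qquad F\in\cK_1(\L^{\nu-1}).
\ee
By Corollary \ref{cor:bernstein}, $V\in\cK_0(G)$. By Lemma \ref{lem:volterra}(i) and \eqref{K:incl}, $F\star V\in\cK_1(\L^\nu G)$ and $W+F\star W\in\cK_1(\L^\nu)$. Since $G\ge1$, we find $U\in\cK_0(G)$, and \eqref{main:aut} follows from Lemma \ref{lem:volterra}(iii). Finally, we have
$$\|F\|_{s\to s+1}\preceq\e\L^{\nu-1},\qquad\|W+F\star W\|_{s\to s+1}\preceq\e\L^\nu.$$
Applying \eqref{rep} to $u=V(0)u$ therefore gives \eqref{main:datum}. \qed

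\section{Application: sharp semigroup bounds}\label{sec:semigroup}

In this section $M\in S^0$ is independent of time, and $\g,G,\nu$ are as in Theorem \ref{th:aut}.

\begin{theo}\label{th:semigroup}
There are constants $c,C>0$, depending on $M$, with the following properties.

{\rm(i)} For all $0<\e\le1$ and all $t\ge0$,
\be\label{up}
\|e^{t\op_\e(M)}\|\le C\,G(t)\,e^{(\g+C\e^{1/n})t}.
\ee
In particular, $\spec\op_\e(M)\subset\{\Re\l\le\g+C\e^{1/n}\}$.

{\rm(ii)} If $\e(1+t)^\nu\le1$, then
$$\Big|\,\|e^{t\op_\e(M)}\|-|e^{tM}|_{L^\infty}\Big|\le C\e(1+t)^\nu G(t)e^{\g t}.$$

{\rm(iii)} For $\e$ small enough, there are $x_\e\in\R^d$ and a unit vector $u_\e\in L^2$ such that
\be\label{low}
\big|e^{t\op_\e(M)}u_\e\big|_{L^2(B(x_\e,\sqrt\e))}\ge c\,e^{\g t},\qquad0\le t\le c\,\e^{-1/\nu}.
\ee
\end{theo}

\begin{proof}
For $n\ge2$, \eqref{up} is \eqref{main:aut} with $N=0$. For $n=1$ it is the known consequence of the sharp G\r{a}rding inequality \cite[Proposition 3.4]{T}. The spectral inclusion follows from \eqref{schur} and the spectral radius formula. Assertion (ii) follows from \eqref{main:aut} with $N=1$, Corollary \ref{cor:bernstein} and \eqref{app:norm}.

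Assertion (iii) does not follow from (ii), since $G(t)e^{\g t}$ may be much larger than $|e^{tM}|_{L^\infty}$. We use \eqref{main:datum} instead.

\smallskip

{\it First step: the supremum $\g$ may be assumed to be attained.} Choose points $z_j=(x_j,\xi_j)$ and $\l_j\in\spec M(z_j)$ with $\Re\l_j\to\g$. After extraction, $\l_j\to\l_0$, the translates $M_j=M(z_j+\cdot)$ converge in $C^\infty_{\rm loc}$ to some $M_\infty$, and $\xi_j$ is either bounded or tends to infinity. In the second case $M_\infty$ is independent of $\xi$. In both cases $M_\infty\in S^0$, its spectral abscissa is $\g$, and $\l_0\in\spec M_\infty(0)$.

Fix $\e$. The $M_j$ are uniformly bounded with all their derivatives, so the operators $\op_\e(M_j)$ are uniformly bounded and converge strongly to $\op_\e(M_\infty)$. Their flows then converge strongly, uniformly on compact time intervals. Each $\op_\e(M_j)$ is conjugate to $\op_\e(M)$ by a translation and a modulation. It is thus enough to prove \eqref{low} for $M_\infty$. Subtracting $\l_0$, we assume from now on that
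$$\g=0,\qquad M(0)v=0,\qquad|v|=1.$$

\smallskip

{\it Second step: reduction to the symbolic flow.} Let $V(t)=\op_\e(e^{tM})$, $\vartheta=\e\L^\nu$ and $\Omega=B(0,\sqrt\e)$. We look for a datum $u$, independent of $t$ and bounded in $L^2$, such that for small $\vartheta$,
\be\label{goal}
1+\sup_{0\le t'\le t}|V(t')u|_{L^2}\le C|V(t)u|_{L^2(\Omega)}.
\ee
Then \eqref{main:datum} gives $|e^{t\op_\e(M)}u|_{L^2(\Omega)}\ge(1-C\vartheta)|V(t)u|_{L^2(\Omega)}\ge c$, which proves \eqref{low}.

Choose $\phi\in C_c^\infty(B(0,1))$ so that the functions $y^\a D_y^\b\phi$, $|\a|+|\b|<2n$, are linearly independent. It suffices that $\phi$ coincide with each monomial of degree less than $2n$ on some open ball. Indeed, a differential operator of order less than $2n$ with polynomial coefficients that annihilates $\phi$ then annihilates all these monomials, hence is zero. For a function $\psi$, let $\psi_\e(x)=\e^{-d/4}\psi(x/\sqrt\e)$.

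Near the origin, let $\Pi=(2i\pi)^{-1}\oint(\l-M)^{-1}d\l$, where the contour is a small circle around $0$. Extend $\Pi$ to a symbol by multiplying it by a scalar cut-off equal to $1$ near the origin. For $u=\op_\e(\Pi)(\phi_\e v)$, Corollary \ref{cor:bernstein}, \eqref{schur} and \eqref{app:compo} give
\be\label{VPi}
V(t)u=\op_\e(e^{tM}\Pi)(\phi_\e v)+O_{L^2}(\vartheta),\qquad\vartheta\le1.
\ee

\smallskip

{\it Third step: the case $n\ge3$.} We have $e^{tM}\Pi\in\L^{n-1}\bS^0_\L$ and $\e\L^2\le\vartheta/\L$. So \eqref{VPi} and \eqref{app:packet} with $N=2n$ give
\be\label{taylor}
V(t)u=\sum_{|\a|+|\b|<2n}\e^{(|\a|+|\b|)/2}P_{\a\b}(t)\,(y^\a D_y^\b\phi)_\e+O_{L^2}(\vartheta),
\ee
where $P_{\a\b}(t)=\d_x^\a\d_\xi^\b(e^{tM}\Pi)(0)v/(\a!\b!)$. Near the origin, $e^{tM}\Pi=(2i\pi)^{-1}\oint e^{t\l}(\l-M)^{-1}d\l$. At the origin the only pole inside the contour is $\l=0$, so each $P_{\a\b}$ is a polynomial in $t$, independent of $\e$. Moreover $P_{00}=v$. The sum in \eqref{taylor} is supported in $\Omega$. By the choice of $\phi$, its norm is comparable to
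$$\rho(t)=\sum\e^{(|\a|+|\b|)/2}|P_{\a\b}(t)|\ge1.$$
A fixed polynomial $P$ satisfies $|P(t')|\le C(1+|P(t)|)$ for $0\le t'\le t$. Hence $\rho(t')\le C\rho(t)$, and \eqref{goal} follows.

\smallskip

{\it Fourth step: the case $n\le2$.} Here $\vartheta=\e\L^2$. We show that $V(t)u=\phi_\e v+O_{L^2}(\sqrt\vartheta)$, which implies \eqref{goal}.

If $0$ is a simple eigenvalue of $M(0)$, then $e^{tM}\Pi=e^{t\l(x,\xi)}\Pi$, with $\l$ smooth and $\Re\l\le0$. This symbol belongs to $\bS^0_\L$, and we conclude by \eqref{VPi} and \eqref{app:packet} with $N=1$.

If $0$ is a double eigenvalue, we take instead $u=\phi_\e v$. With $f_0$ as in Section \ref{sec:aut},
$$e^{tM}=\tfrac12(\tr e^{tM})\Id+f_0M',\qquad M'=M-\tfrac12(\tr M)\Id.$$
The Laplace transform of $\tr e^{tM}$ is $\d_\l p/p$, which is bounded by $2/\mu$ on $\Re\l=\mu$. Estimate \eqref{bronshtein} bounds the $(x,\xi)$-derivatives of $\log p$, and Cauchy's inequality in $\l$ then gives $\d_\l p/p\in\mu^{-1}\bS^0_{1/\mu}$. By Lemma \ref{lem:laplace}, $\tr e^{tM}\in\bS^0_\L$. Hence $\frac12\op_\e(\tr e^{tM})u=u+O(\sqrt\vartheta)$ by \eqref{app:packet}. Since $M'(0)v=0$, we also have $\op_\e(M')u=O(\sqrt\e)$. By \eqref{bd:fj} and \eqref{app:compo},
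$$\op_\e(f_0M')u=\op_\e(f_0)\op_\e(M')u+O(\e\L^2)=O(\sqrt\vartheta).$$
This completes the proof.
\end{proof}

\section{Optimality}\label{sec:opt}

Fix real functions $a=a(x)$ and $b=b(\xi)$ in $C_c^\infty(\R^d)$, equal to $x_1$ and $\xi_1$ near the origin. The operator
$$\cC=i[\op_\e(b),a]=\e\,\op_\e(\nabla a\cdot\nabla b)+O(\e^2)$$
is bounded and self-adjoint. For a Schwartz function $\phi$ with $|\phi|_{L^2}=1$, \eqref{app:packet} gives
\be\label{commutator}
(\cC\phi_\e,\phi_\e)=\e+O(\e^{3/2}).
\ee
In particular $\max\spec\cC\ge\e/2$ for small $\e$.

\subsection{Autonomous symbols}

The next proposition shows that \eqref{approx} breaks down at time $\e^{-1/\max(n,2)}$. For $n\ge2$ it also shows that the term $\e^{1/n}$ in \eqref{up} is needed.

\begin{prop}\label{prop:n}
Let $n\ge2$. There is $M\in S^0$, nilpotent at every point, with $G(t)$ comparable to $(1+t)^{n-1}$, such that for small $\e$:

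{\rm(i)} $\spec\op_\e(M)$ contains a real number $\ge(\e/2)^{1/n}$;

{\rm(ii)} $\|e^{t\op_\e(M)}-\op_\e(e^{tM})\|\ge c\,\e t^nG(t)$ for $t\ge t_0$, with $c,t_0>0$ independent of $\e$;

{\rm(iii)} for each $N$, $G(t)^{-1}\|e^{t\op_\e(M)}-\op_\e(\Sigma_N(t))\|\to\infty$ as $\e t^n\to\infty$.

For $n=1$, the symbol $M=i(a+b)$ has $\g=0$ and $G=1$, and the error in {\rm(ii)} is at least $c\,\e t^2$ for $1\le t\le c\,\e^{-1/2}$.
\end{prop}

\begin{proof}
Let $(e_k)$ be the canonical basis of $\C^n$, and let
$$J=\sum_{k<n}e_ke_{k+1}^*,\qquad X=(ae_2+ibe_n)e_1^*,\qquad M=(\Id+X)J(\Id-X).$$
Since $X^2=0$, the matrix $M$ is conjugate to $J$, uniformly in $(x,\xi)$. Likewise $Q=\Id+\op_\e(X)$ has the uniformly bounded inverse $\Id-\op_\e(X)$. In $\op_\e(X)J\op_\e(X)$, the only product in which $\op_\e(b)$ stands to the left of $a$ is $i\op_\e(b)a\,e_ne_1^*$. Thus
$$\op_\e(X)J\op_\e(X)-\op_\e(XJX)=\cC e_ne_1^*.$$
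The product of $\cC e_ne_1^*$ with $\op_\e(X)$ vanishes in both orders. Therefore
$$\op_\e(M)=QJQ^{-1}+\cC e_ne_1^*=Q\,(J+\cC e_ne_1^*)\,Q^{-1}.$$
The eigenvalues of $J+\theta e_ne_1^*$ are the $n$-th roots of $\theta$. The spectral theorem for $\cC$ gives (i).

The $(1,n)$ entry of $Q^{-1}e^{t\op_\e(M)}Q$ is
\be\label{entry}
t^{n-1}\sum_{k\ge0}\frac{(t^n\cC)^k}{(n-1+kn)!}.
\ee
For $t\ge1$ we have $Q^{-1}\op_\e(e^{tM})Q=e^{tJ}+O(\e t^{n-1})$, and $e^{tJ}$ accounts for the term $k=0$. Evaluating the other terms at $\max\spec\cC$ gives (ii). In the same way, the norm of \eqref{entry} divided by $t^{n-1}$ grows faster than any power of $\e t^n$. On the other hand, $\|\op_\e(\Sigma_N)\|\le CG(t)(1+\e\L^n)^C$ by \eqref{bd:Sq} and \eqref{app:bound}. This gives (iii).

For $n=1$, we have $S_1=-\frac i2t^2(\nabla_\xi M\cdot\nabla_xM)e^{tM}$, so $|S_1|_{L^\infty}\ge t^2/2$. By \eqref{main:aut} with $N=2$, \eqref{bd:Sq} and \eqref{app:norm}, the error is at least $\e t^2/2-C(\e\L^2)^2$ for $\e\L^2\le1$.
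\end{proof}

\subsection{The exponent $m+2$}

For time-dependent symbols, the exponent $m+2$ is already needed when $n=2$.

\begin{prop}\label{prop:m}
{\rm(i)} Let $m\ge0$. For $K\ge1$ and $T\ge\max(1,\ln K)$, there are $2\times2$ families on $I=[0,3T]$, bounded in $S^0$ uniformly in $K$ and $T$, that satisfy \eqref{hyp} with $\g=0$ and $G(t)=\min(e^t,K)(1+t)^m$, and such that
\be\label{S1:low}
|S_1(0;3T)|_{L^\infty}\ge c\,KT^{m+2}G(3T).
\ee
For $K=1$ and $\e T^{m+2}\le c$, they satisfy
$$\|U(0;3T)-\op_\e(S(0;3T))\|\ge c\,\e T^{m+2}G(3T).$$

{\rm(ii)} Let $m\ge1$ be an integer. There is an autonomous symbol of size $m+3$ with $|e^{tM}|\le C(1+t)^m$, such that for small $\e$ the spectrum of $\op_\e(M)$ contains a real number $\ge\e^{1/(m+2)}$.
\end{prop}

\begin{proof}
(i) Let $g=G'/G$, which takes values in $[0,1+m]$, and let $\sigma=e_1e_2^*+e_2e_1^*$. Define
$$M(t)=\begin{cases}
{\rm diag}(g(t),0),&0\le t<T,\\
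i\cos(2\pi t/T)\,a\,\sigma+i\sin(2\pi t/T)\,b\,\Id,&T\le t<2T,\\
{\rm diag}(0,g(t-2T)),&2T\le t\le3T.
\end{cases}$$
On the middle interval the flow is unitary, and $S(T;2T)=\Id$. The outer intervals amplify different components. Since $\ln G$ is concave and vanishes at $0$, we have $G(t)/G(\t)\le G(t-\t)$. These facts give \eqref{hyp}.

At $(x,\xi)=0$ the flow is the identity on the middle interval, and there
$$S_1(T;2T)=-i\int_T^{2T}\d_{\xi_1}M(t)\,\d_{x_1}S(T;t)\,dt=\frac{iT^2}{4\pi}\sigma.$$
Also $S_1(0;3T)={\rm diag}(1,G(T))\,S_1(T;2T)\,{\rm diag}(G(T),1)$. Its $(2,1)$ entry at the origin has modulus $T^2G(T)^2/(4\pi)$, which proves \eqref{S1:low}. The last assertion follows from \eqref{main:nonaut} with $N=2$, \eqref{bd:Sq} and \eqref{app:norm}.

\smallskip

(ii) Let $\zeta=a+ib$. In $\C^4$, let
$$H=\begin{pmatrix}0&\bar\zeta\\\zeta&0\end{pmatrix}\oplus\begin{pmatrix}0&\zeta\\\bar\zeta&0\end{pmatrix},\qquad v=e_1+e_3,\qquad w=e_1-e_3.$$
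Let $M$ be the matrix of the system
$$\d_ty=iHy+fv,\qquad\d_t^{m-1}f=w^*y,$$
in the unknowns $(y,f,\dots,\d_t^{m-2}f)$. For $m=1$ this means $M=iH+vw^*$. We have $w^*e^{itH}v=\cos(t|\zeta|)-\cos(t|\zeta|)=0$. Hence $w^*y(t)=w^*e^{itH}y(0)$ is bounded, $f=O(\L^{m-1})$ and $y=O(\L^m)$.

Let $Z=\op_\e(\zeta)$ and $\l>0$. Eliminating $y$, we see that $\l\in\spec\op_\e(M)$ as soon as $\l^{m-1}$ lies in the spectrum of the self-adjoint operator
$$\Phi(\l)=w^*(\l-i\op_\e(H))^{-1}v=\l(\l^2+Z^*Z)^{-1}-\l(\l^2+ZZ^*)^{-1}.$$
For $P=Z^*Z$ or $ZZ^*$, we have $|P\phi_\e|_{L^2}=O(\e)$ by \eqref{app:compo} and \eqref{app:packet}, and
$$(\l^2+P)^{-1}=\l^{-2}-\l^{-4}P+\l^{-4}P(\l^2+P)^{-1}P.$$
Since $ZZ^*-Z^*Z=2\cC$, \eqref{commutator} gives
$$(\Phi(\l)\phi_\e,\phi_\e)=2\e\l^{-3}\big(1+O(\e^{1/2}+\e\l^{-2})\big).$$
At $\l=\e^{1/(m+2)}$ this exceeds $\l^{m-1}$ for small $\e$. For large $\l$, $\|\Phi(\l)\|\le2/\l<\l^{m-1}$. By continuity, $\max\spec\Phi(\l)=\l^{m-1}$ for some $\l\ge\e^{1/(m+2)}$.
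\end{proof}

\subsection{The factor $K^\delta$}

If we divide \eqref{main:nonaut} with $N=1$ by $\e$ and let $\e\to0$, we get $|S_1|_{L^\infty}\le CK^{1+\delta}\L^{m+2}G$ when $\g=0$. By \eqref{S1:low}, the power of $K$ cannot be less than $1$. It cannot be equal to $1$ either.

\begin{prop}\label{prop:delta}
For $K\ge1$ there are $8\times8$ families on $[0,T]$, $T=3\ln K+3$, bounded in $S^0$ uniformly in $K$, such that $|S(\t;t)|\le CK$ for $0\le\t\le t\le T$ and
$$|S_1(0;T)|_{L^\infty}\ge K^2e^{\sqrt{\ln K}}.$$
Hence, in Theorem {\rm\ref{th:nonaut}}, $K^\delta$ cannot be replaced by $1$, nor by any power of $\ln(eK)$.
\end{prop}

\begin{proof}
Let $\omega=e^{\sqrt{\ln K}}$, $\zeta=(a(x),b(\xi),1/\omega)\in\R^3$ and $v=\zeta/|\zeta|$. Let $Y$ be the matrix of $y\mapsto\zeta\times y$. Then $Yv=0$ and $v^*Y=0$. Derivatives of order $j$ of $v$ are $O(\omega^j)$, and $\xi$-derivatives have compact support in $\xi$. So $K^{-1/2}v$ and $Y$ are bounded in $S^0$, uniformly in $K$.

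The unknown is $(y_0,y_1,y_2,y_3)\in\C\times\C^3\times\C^3\times\C$. We run the following seven equations one after the other, for the durations shown. In each phase the other components are constant.
$$\begin{array}{llcll}
1.\ \ \d_ty_0=y_0&(\ln K),&\quad&2.\ \ \d_ty_1=K^{-1/2}vy_0&(1),\\[2pt]
3.\ \ \d_ty_1=y_1&(\frac12\ln K),&&4.\ \ \d_ty_2=Yy_1&(1),\\[2pt]
5.\ \ \d_ty_2=y_2&(\frac12\ln K),&&6.\ \ \d_ty_3=K^{-1/2}v^*y_2&(1),\\[2pt]
7.\ \ \d_ty_3=y_3&(\ln K).&&&
\end{array}$$
The flow $S(\t;t)$ is block lower triangular. Its diagonal and subdiagonal blocks are $O(K)$. The blocks $(2,0)$, $(3,1)$ and $(3,0)$ are scalar multiples of $Yv$, $v^*Y$ and $v^*Yv$, so they vanish. Thus $|S|\le CK$.

The block $(3,0)$ of $U(0;T)$ is $K^2\op_\e(v^*)\op_\e(Y)\op_\e(v)$. Since $Yv=0$, its symbol of order one is $-iK^2\sum_jv^*\d_{\xi_j}Y\,\d_{x_j}v$. At the origin, $v=e_3$, $\d_{x_1}v=\omega e_1$ and $\d_{\xi_1}Y=e_2\times\cdot\,$, while the other first derivatives vanish. This symbol therefore has modulus $K^2\omega$ there.
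\end{proof}

\section{Appendix: symbols and operators}

We state the standard calculus for the classes \eqref{class}, with its dependence on $L$. Recall that $\psi_\e(x)=\e^{-d/4}\psi(x/\sqrt\e)$, and that $D_y=-i\d_y$.

\begin{lem}\label{lem:calculus}
Let $a\in\bS^k_L$, $b\in\bS^{k'}_{L'}$, $0<\e\le1$, $s\in\R$ and $N\in\N$. Then
\be\label{app:bound}
\|\op_\e(a)\|_{s\to s-k}\le C(1+\e L^2)^C,
\ee
and $R_N=\op_\e(a)\op_\e(b)-\sum_{q<N}\e^q\op_\e(a\sharp_qb)$ satisfies
\be\label{app:compo}
\|R_N\|_{s\to s-k-k'+N}\le C(\e LL')^N\big(1+\e\max(L,L')^2\big)^C.
\ee
If $k=0$ and $\e L^2\le1$, then
\be\label{app:norm}
\big|\,\|\op_\e(a)\|-|a|_{L^\infty}\big|\le C\e L^2,
\ee
and for every Schwartz function $\phi$,
\be\label{app:packet}
\op_\e(a)\phi_\e=\sum_{|\a|+|\b|<N}\frac{\e^{(|\a|+|\b|)/2}}{\a!\b!}\d_x^\a\d_\xi^\b a(0)\,(y^\a D_y^\b\phi)_\e+O_{L^2}\big((\sqrt\e L)^N\big).
\ee
The constants are independent of $\e$, $L$ and $L'$.
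\end{lem}

\begin{proof}
The unitary map $\psi\mapsto\psi_\e$ conjugates $\op_\e(a)$ to $\op_1(\tilde a)$, where $\tilde a(y,\eta)=a(\sqrt\e y,\sqrt\e\eta)$. It turns the Sobolev weight into $\omega=\langle\sqrt\e\eta\rangle$, which is an order function uniformly in $\e$. Let $S(\omega^k)$ be the class of functions which are $O(\omega^k)$ together with all their derivatives. The seminorms of order $j$ of $\tilde a$ in $S(\omega^k)$ are $O((1+\e L^2)^{j/2})$.

We use two facts from \cite[Chapter 7]{DS} and \cite[Chapter 4]{Z}. First, symbols in $S(1)$ define bounded operators on $L^2$, with norm controlled by finitely many seminorms. Second, the composition law $\#_\theta$ of the quantization $\op_\theta$ is continuous from $S(\omega^k)\times S(\omega^{k'})$ to $S(\omega^{k+k'})$, uniformly in $\theta\in(0,1]$. These facts give \eqref{app:bound}, and \eqref{app:compo} for $N=0$. For $N\ge1$, Taylor's formula in $\theta$ shows that the rescaled symbol of $R_N$ is
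$$N\sum_{|\a|=N}\frac{(-i)^N}{\a!}\int_0^1(1-\theta)^{N-1}(\d_\eta^\a\tilde a)\#_\theta(\d_y^\a\tilde b)\,d\theta.$$
Up to powers of $1+\e\max(L,L')^2$, the two factors have size $(\sqrt\e L)^N$ in $S(\omega^{k-N})$ and $(\sqrt\e L')^N$ in $S(\omega^{k'})$. This proves \eqref{app:compo}.

Now let $k=0$ and $\e L^2\le1$. Derivatives of order at least $N$ of $\tilde a$ are $O((\sqrt\e L)^N)$. So the Taylor remainder of order $N$ of $\tilde a$ at the origin has size $(\sqrt\e L)^N$ in $S(\langle(y,\eta)\rangle^N)$. Such symbols act continuously on the Schwartz class, which gives \eqref{app:packet}.

Since derivatives of order at least two of $\tilde a$ are $O(\e L^2)$, the operator $\op_1(\tilde a)$ differs by $O(\e L^2)$ from the coherent state quantization of $\tilde a$. The latter has norm at most $|a|_{L^\infty}$; see \cite[Section 2.4]{Le}. Conversely, let $\phi$ be the normalized real Gaussian. Then $(y_j\phi,\phi)=(D_{y_j}\phi,\phi)=0$, and \eqref{app:packet} with $N=2$ gives, for unit vectors $v,w\in\C^n$,
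$$(\op_\e(a)(\phi_\e v),\phi_\e w)=w^*a(0)v+O(\e L^2).$$
This uses only translation invariant bounds on $a$, so the same holds at every point of phase space. This proves \eqref{app:norm}.
\end{proof}

\end{document}
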